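\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\begin{center}
{\LARGE\textbf{On piecewise-regular functions and\\[2mm] the Pierce--Birkhoff conjecture}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace*{5mm}

\noindent\textbf{Abstract.} We prove that the Pierce--Birkhoff conjecture, which is false as originally stated, becomes true in every dimension when the maximum of two functions is replaced by the harmonic mean of their absolute values. We also show that polynomials and one explicit function of two variables generate, by composition, all piecewise-regular functions on all closed semialgebraic sets.

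\section{Introduction}

A function given by different formulas on different parts of its domain may or may not be continuous. It is natural to ask whether a continuous one can always be written as a single formula made of continuous operations. The best known form of this question is the Pierce--Birkhoff conjecture \cite{BP}, \cite{HI}. It predicts that every continuous piecewise polynomial function on $\R^n$ is obtained from polynomials by sums, products and maxima. Mah\'e proved this for $n\leq 2$ \cite{Ma84}, and further cases are treated in \cite{Ma07}, \cite{LMSS}, \cite{LL}. Recently Lai, Lim and Ren \cite{LLR} disproved the conjecture. Their example has $30$ variables, and they report another with $5$.

The same question arises for piecewise-regular functions, which were introduced in \cite{Ku} to approximate maps between real algebraic varieties. Bilski \cite{Bi} showed that on a nonsingular algebraic set they are the continuous quotients of quasipolynomials by polynomials. By a theorem of Delzell, they can also be written, off a nowhere dense set, as maxima of minima of rational functions (see \cite{Mad}). In both descriptions continuity has to be imposed as a separate condition.

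In this paper we answer the question for both classes, in all dimensions. In each case a single continuous operation in two variables is enough.

Our terminology follows \cite{BCR}. Nonsingular algebraic sets are of pure dimension, topological notions refer to the Euclidean topology, and $\cZ(f)$ is the zero set of $f$.\vspace*{2mm}

\noindent\textbf{Definition.} A function on a set $S\subset\R^n$ is \textit{regular} if it equals $P/Q$, where $P,Q$ are polynomials and $Q$ has no zero on $S$. A continuous function on a semialgebraic set $S$ is \textit{piecewise-regular} (resp. \textit{piecewise polynomial}) if $S$ is a finite union of semialgebraic sets on each of which the function is regular (resp. polynomial).\vspace*{2mm}

\noindent\textbf{Definition.} For $ab\neq 0$ put
$$H(a,b)=\frac{|a|\,|b|}{|a|+|b|},\qquad K(a,b)=\min\Big\{\frac{|a|}{|b|},\frac{b^2}{|a|}\Big\},$$
and for $ab=0$ put $H(a,b)=K(a,b)=0$. Let $\cH(S)$ be the smallest ring of functions on $S$ that contains the polynomials and contains $H(f,g)$ whenever it contains $f$ and $g$. Define $\cK(S)$ in the same way, using $K$.\vspace*{2mm}

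Thus $H(a,b)$ is half the harmonic mean of $|a|$ and $|b|$. It is a Lipschitz function. Since $|a|=2H(a,a)$, the ring $\cH(S)$ is closed under $\max$ and $\min$. The function $K$ is continuous because $K^2\leq|b|$ and $K^3\leq |a|$.

We prove two theorems. The first says that the ring $\cH$ has the gluing property which Pierce and Birkhoff expected of the ring generated by maxima.

\begin{theorem}\label{thmH}
Let $V\subset\R^n$ be a nonsingular real algebraic set and $f:V\to\R$ a continuous function. Assume that $V$ is a finite union of semialgebraic sets on each of which $f$ agrees with an element of $\cH(V)$. Then $f\in\cH(V)$.

In particular, every piecewise polynomial function on $\R^n$ is obtained from polynomials by sums, products and the operation $H$.
\end{theorem}

\begin{theorem}\label{thmK}
Let $S$ be a closed semialgebraic subset of $\R^n$. A function $f:S\to\R$ is piecewise-regular if and only if $f\in\cK(S)$.
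\end{theorem}

Nonsingularity is needed in Theorem \ref{thmH}. On the curve $y^2=x^3$, the function equal to $x$ for $y\geq0$ and to $-x$ for $y\leq 0$ is piecewise polynomial. It is not Lipschitz near the origin, whereas all elements of $\cH$ are.

Theorem \ref{thmH} also covers piecewise-regular functions whose pieces are closed, and on compact sets it makes multiplication superfluous.

\begin{corollary}\label{corH}
Let $V\subset\R^n$ be a nonsingular real algebraic set. Let $f:V\to\R$ be regular on each member of a finite cover of $V$ by closed semialgebraic sets. Then $f\in\cH(V)$. On any compact subset of $V$, the function $f$ is obtained from affine functions by linear combinations and the operation $H$ alone.
\end{corollary}
\noindent\textit{Proof of Corollary \ref{corH}.} The function $f$ is continuous, and by Lemma \ref{compact}(a) below it satisfies the hypothesis of Theorem \ref{thmH}. The second assertion follows from Lemma \ref{algebra}(a).\qed\vspace*{2mm}

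\noindent\textbf{Remark.} Not every locally Lipschitz piecewise-regular function lies in $\cH(\R^2)$. Order $\R[[t]]$ so that $t>0$. If a local subalgebra $W$ is closed under $H$ and $e\in W$ is a positive nonunit, then $\R+eW$ is again such a subalgebra. Start from $\R[[t]]$ and take $e=t^2,t^2,t^5$ in turn. It follows that $\R+\R t^5+\R t^7+t^9\R[[t]]$ is closed under $H$. The function $\min\{|y|,|x^3/y|\}$, set to $0$ for $y=0$, is locally Lipschitz. It equals $t^8$ on the arc $(t^5,t^7)$ for small $t>0$, so it is not in $\cH(\R^2)$.\vspace*{2mm}

Theorem \ref{thmK} gives a short new proof of the extension theorem of \cite{Bi}.

\begin{corollary}\label{corK}
Every piecewise-regular function on a closed semialgebraic subset of $\R^n$ has a piecewise-regular extension to $\R^n$.
\end{corollary}
\noindent\textit{Proof of Corollary \ref{corK}.} A formula in polynomials and $K$ makes sense on all of $\R^n$.\qed\vspace*{2mm}

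Theorem \ref{thmK} has no counterpart for continuous rational functions, even if infinitely many operations in a fixed number of variables are allowed.

\begin{proposition}\label{regulous}
If $n\geq 2^m$, then $1/(1+x_1^2+\cdots+x_n^2)$ is not a superposition of polynomials and continuous rational functions $\R^m\to\R$.
\end{proposition}

Several of the ideas used below are due to others. The reduction to pairs of points is Madden's \cite{Mad}, and blowings-up were used for the conjecture on surfaces in \cite{AJM}. Rings closed under the quotients $ab/e$, with $a/e$ and $b/e$ integral, are the Arf rings of the theory of curves, and their relation to successive blowings-up is classical \cite{Li}. Lemma \ref{algebra} is a real version of this. The operations $H$ and $K$ express divisibility properties of the kind known as convexity conditions \cite{La}, \cite{SM}; a closely related fraction operation appears in \cite{LM}. Continuous piecewise rational functions are also studied in \cite{SM}, and Theorem \ref{thmK}, whose proof is elementary, may be implicit in that theory. Our main contribution is Theorem \ref{thmH}. We do not decide the original conjecture for $n=3$ or $n=4$.

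\section{Auxiliary results I}

The letter $R$ will denote a real closed field containing $\R$. Semialgebraic sets and functions extend to $R$, and inequalities between them persist \cite[Chapter 5]{BCR}. An element of $R$ is \textit{finite} if its absolute value is bounded by an integer. It then differs by an infinitesimal from a unique real number, its \textit{standard part}.

Let $V$ be a real algebraic set. A point $\alpha\in V(R)$ is \textit{close to} $p\in V$ if it lies in the extension of every semialgebraic neighborhood of $p$. If $V$ is compact, every $\alpha$ is close to some $p$. We call $\alpha$ \textit{generic} if it lies in the extension of no nowhere dense algebraic subset of $V$.

\begin{lemma}\label{twopoint}
Let $\mathcal{L}$ be a set of continuous semialgebraic functions on $V$, closed under $\max$ and $\min$. Let $f:V\to\R$ be continuous and semialgebraic. Assume that for every $R$ and all generic $\alpha,\beta\in V(R)$ there is $g\in\mathcal{L}$ with
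$$g(\alpha)\geq f(\alpha)\quad\mbox{and}\quad g(\beta)\leq f(\beta).$$
Then $f\in\mathcal{L}$.
\end{lemma}
\noindent\textit{Proof.} Consider the following subsets of $V\times V$:
$$\{(x,y):g(x)\geq f(x),\ g(y)\leq f(y)\},\qquad (Z\times V)\cup(V\times Z),$$
where $g\in\mathcal{L}$ and $Z$ is algebraic and nowhere dense. Their extensions cover $V(R)\times V(R)$ for every $R$. The real spectrum is compact in the constructible topology \cite[Section 7.1]{BCR}, so finitely many of them cover $V\times V$. Hence there are $g_1,\ldots,g_k\in\mathcal{L}$ and a nowhere dense set $Z$ such that for all $x,y\notin Z$ some $g_i$ satisfies $g_i(x)\geq f(x)$ and $g_i(y)\leq f(y)$.

For $x\notin Z$ let $h_x$ be the minimum of those $g_i$ for which $g_i(x)\geq f(x)$. Then $h_x\leq f$ on $V\setminus Z$, with equality at $x$. There are only finitely many functions $h_x$. Their maximum belongs to $\mathcal{L}$ and equals $f$ on $V\setminus Z$, hence on $V$.\qed\vspace*{2mm}

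\noindent\textbf{Definition.} Let $T$ be a set and $\mathcal{B}$ the ring of functions $T\to R$ whose absolute value is bounded by an integer. A \textit{harmonic algebra} is a real vector subspace of $\mathcal{B}$ which contains $1$ and is closed under $H$.

\begin{lemma}\label{algebra}
Let $M$ be a harmonic algebra.\vspace*{1mm}

\noindent(a) $M$ is a subring of $\mathcal{B}$. If $w\in M$ and $w\geq c$ for a real number $c>0$, then $1/w\in M$.\vspace*{1mm}

\noindent(b) If $e\in M$ is positive at every point of $T$, then $M_e=\{h\in\mathcal{B}:eh\in M\}$ is a harmonic algebra containing $M$.
\end{lemma}
\noindent\textit{Proof.} (a) For $w\geq1$ we have
\begin{equation}\label{inverse}
\frac1w=1-H(w-1,1).
\end{equation}
After scaling, this proves the second assertion. Now let $h\in M$ and choose an integer $N$ such that $w=h+N\geq1$. Then
$$\frac1{w^2+w}=\frac1w-\frac1{w+1}$$
belongs to $M$. It is bounded below by a positive real number, because $w$ is bounded. Therefore $w^2+w\in M$, and so $h^2\in M$. By polarization, $M$ is closed under products.

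(b) The space $M_e$ contains $M$ by (a). It is closed under $H$ because $H(ea,eb)=eH(a,b)$ and $0\leq H(a,b)\leq|a|$.\qed

\begin{lemma}\label{compact}~\vspace*{1mm}

\noindent(a) Every regular function on a closed semialgebraic set $S\subset\R^n$ belongs to $\cH(S)$.\vspace*{1mm}

\noindent(b) It suffices to prove Theorem \ref{thmH} for compact $V$.
\end{lemma}
\noindent\textit{Proof.} (a) Write the function as $P/Q$ with $Q>0$ on $S$. By \cite[Proposition 2.6.2]{BCR} there is a polynomial $G$ with $GQ\geq1$ on $S$. Then $1/(GQ)\in\cH(S)$ by \eqref{inverse}.

(b) By Hironaka's theorem, $V$ can be identified biregularly with a Zariski open subset of a compact nonsingular algebraic set $W$. Clearing denominators, we find a polynomial $w\geq0$ on $W$ such that $\cZ(w)=W\setminus V$ and the functions $wx_1,\ldots,wx_n$ extend to polynomials on $W$.

Consider the functions $g$ on $V$ such that, for all large $N$, the function $w^Ng$ extended by zero belongs to $\cH(W)$. They form a ring which contains the constants and $x_1,\ldots,x_n$. This ring is closed under $H$, by homogeneity, so it contains $\cH(V)$.

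Let $f_1,\ldots,f_m\in\cH(V)$ be the pieces of $f$, and let $N$ be large enough for all of them. Extend $w^Nf$ by zero to a function $F$ on $W$. It is continuous because $|F|\leq\max_i|w^Nf_i|$. The compact case gives $F\in\cH(W)$. The coordinates of $W$ and the function $1/w$ are regular on $V$, so $f\in\cH(V)$ by (a).\qed\vspace*{2mm}

We use resolution of singularities in the following form. It is order reduction for marked ideals, with marking $1$; see \cite[Theorem 3.69]{Ko} or \cite{Wl}. Here and in Section \ref{secH}, a variety is an integral separated scheme of finite type over $\R$.

\begin{theorem}[Hironaka]\label{resolution}
Let $X$ be a smooth variety, $E$ a simple normal crossing divisor on $X$, and $\cI$ a nonzero sheaf of ideals. There are triples $(X_i,E_i,\cI_i)$, $0\leq i\leq\ell$, beginning with $(X,E,\cI)$ and ending with $\cI_\ell=\cO_{X_\ell}$, such that for each $i<\ell$:\vspace*{1mm}

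\noindent(1) $X_{i+1}$ is the blowing-up of $X_i$ along a smooth center on which $\cI_i$ vanishes and which has simple normal crossings with $E_i$;\vspace*{1mm}

\noindent(2) the exceptional divisor $D$ and the strict transform of $E_i$ form the simple normal crossing divisor $E_{i+1}$;\vspace*{1mm}

\noindent(3) $\cI_i\cO_{X_{i+1}}=\cO(-D)\cdot\cI_{i+1}$.
\end{theorem}

Centers of codimension one are allowed. We call such a sequence a \textit{resolution of length} $\ell$.

\section{Proof of Theorem \ref{thmH}}\label{secH}

We shall verify the condition of Lemma \ref{twopoint} by following $\alpha$ and $\beta$ through a sequence of blowings-up. If the two points approach a center from different directions, a linear form separates them. If not, we divide the whole problem by an equation of the exceptional divisor, which Lemma \ref{algebra}(b) allows. The next two definitions describe the data that survive this division.\vspace*{2mm}

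\noindent\textbf{Definition.} A \textit{configuration} consists of:\vspace*{1mm}

\noindent(a) a smooth variety $X$, a simple normal crossing divisor $E$ on it, and a point $p\in X(\R)$ with local ring $\cO_p$;\vspace*{1mm}

\noindent(b) points $\alpha,\beta\in X(R)$ which are close to $p$ and lie in no proper closed subvariety of $X$;\vspace*{1mm}

\noindent(c) local equations $t_1,\ldots,t_s\in\cO_p$ of the components of $E$ through $p$, all positive at $\alpha$ and at $\beta$;\vspace*{1mm}

\noindent(d) a harmonic algebra $M\subset R\times R$ containing $(h(\alpha),h(\beta))$ for every $h\in\cO_p$.\vspace*{1mm}

\noindent We write $\Omega$ for the germ at $p$ of $\{t_1>0,\ldots,t_s>0\}\subset X(\R)$.\vspace*{2mm}

The $t_i$ are part of a system of local coordinates. Hence $p$ has arbitrarily small neighborhoods whose intersection with $\Omega$ is connected.\vspace*{2mm}

\noindent\textbf{Definition.} A \textit{chain} is a sequence $u=(u_1,\ldots,u_r)$ of germs at $p$ of continuous functions on $X(\R)$, each given by a formula
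$$u_j=H\big(A_j(x,u),B_j(x,u)\big)\quad\mbox{or}\quad u_j=|A_j(x,u)|.$$
Here $A_j(x,U)$ and $B_j(x,U)$ are rational functions on $X\times\mathbb{A}^r$ which are regular at $(p,u(p))$ and depend only on $x,U_1,\ldots,U_{j-1}$. The \textit{weight} of the chain is twice the number of formulas of the first kind plus the number of formulas of the second kind. The chain is \textit{centered} if all $A_j,B_j$ vanish at $(p,u(p))$. In that case $u(p)=0$.

\begin{proposition}\label{local}
Fix a configuration, a chain $u$, and rational functions $F_1,\ldots,F_m$ on $X\times\mathbb{A}^r$ which are regular at $(p,u(p))$. Let $f$ be a continuous semialgebraic function on $\Omega$ whose value at each point $x$ is one of the numbers $F_i(x,u(x))$. Then there is $(g_1,g_2)\in M$ with $g_1\geq f(\alpha)$ and $g_2\leq f(\beta)$.
\end{proposition}
\noindent\textit{Proof.} We use induction on the sum $c$ of $m$ and the weight of $u$. If $c=1$, then $f\in\cO_p$ and we take $(f(\alpha),f(\beta))$. Let $c>1$.\vspace*{2mm}

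\noindent\textbf{Step 1.} There are two situations in which $c$ can be lowered.

Suppose first that the chain is not centered. Then some formula reads $u_j=|a|$ or $u_j=H(a,b)$ with $a(p)\neq0$, after interchanging $a$ and $b$ if necessary. Let $\varepsilon$ be the sign of $a(p)$. In the first case $u_j=\varepsilon a$, and we delete $u_j$ from the chain. In the second case we replace $u_j$ by $v=|b|$ and note that
$$u_j=\frac{\varepsilon av}{\varepsilon a+v},$$
where the denominator does not vanish at $p$. We substitute the expression for $u_j$ into the later formulas and into the $F_i$. This lowers the weight.

Suppose next that the numbers $F_i(p,u(p))$ are not all equal. Surround the distinct values by pairwise disjoint open intervals. Near $p$, the function $f$ maps a connected representative of $\Omega$ into their union, hence into one of them. We discard the $F_i$ that belong to the other intervals. This lowers $m$.

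In both situations the induction hypothesis applies.\vspace*{2mm}

\noindent\textbf{Step 2.} We may now assume that the chain is centered and that all $F_i(p,0)$ are equal. Subtract $F_1(x,0)\in\cO_p$ from $f$ and from every $F_i$. By (d), this does not affect the conclusion. So we may also assume that $F_1(x,0)=0$. We call data with these three properties \textit{normalized}.

Let $I\subset\cO_p$ be the ideal generated by all the functions
$$A_j(x,0),\qquad B_j(x,0),\qquad F_i(x,0).$$
They vanish at $p$, so $I\neq\cO_p$.

Let $y=(y_1,\ldots,y_k)$ generate an ideal of $\cO_p$ containing $I$. Then there is a real constant $C$ such that
\begin{equation}\label{bound}
|f|\leq C\|y\|\quad\mbox{on }\Omega.
\end{equation}
Indeed, any $A$ regular at $(p,0)$ satisfies $A(x,U)=A(x,0)+O(\|U\|)$ near that point, where only the $U_j$ occurring in $A$ need be counted. Induction on $j$ gives $u_j=O(\|y\|)$, and then $F_i(x,u)=O(\|y\|)$.

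In particular, $f=0$ if $I=0$. Let $I\neq0$. After shrinking $X$, we may assume that $I$ is the stalk of a sheaf of ideals $\cI$. By Theorem \ref{resolution}, it remains to prove the following.\vspace*{2mm}

\noindent\textbf{Claim.} \textit{For every $\ell$, the proposition holds for all normalized data with the given $c$ such that $(X,E,\cI)$ has a resolution of length $\ell$.}\vspace*{2mm}

\noindent\textit{Proof of Claim.} We use induction on $\ell$. The case $\ell=0$ does not occur, since $I\neq\cO_p$. Let $\sigma:X_1\to X$ be the first blowing-up. If its center does not contain $p$, then $\sigma$ is an isomorphism near $p$. We transfer the data to $X_1$ and are done by induction.

Otherwise let $y_1,\ldots,y_k\in\cO_p$ generate the ideal of the center. This ideal contains $I$, so \eqref{bound} holds. By (b), the vectors $y(\alpha)$ and $y(\beta)$ are nonzero. Let $\theta_\alpha,\theta_\beta\in\R^k$ be the standard parts of the unit vectors $y(\alpha)/\|y(\alpha)\|$ and $y(\beta)/\|y(\beta)\|$.\vspace*{2mm}

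\noindent\textbf{Case 1:} $\theta_\alpha\neq\theta_\beta$. A suitable multiple $\lambda$ of the linear form $\langle\theta_\alpha-\theta_\beta,\cdot\,\rangle$ satisfies $\lambda(\theta_\alpha)>C$ and $\lambda(\theta_\beta)<-C$. Put $g=\lambda(y)\in\cO_p$. By \eqref{bound},
$$g(\alpha)\geq C\|y(\alpha)\|\geq f(\alpha),\qquad g(\beta)\leq-C\|y(\beta)\|\leq f(\beta).$$

\noindent\textbf{Case 2:} $\theta_\alpha=\theta_\beta$. Choose a nonzero coordinate of this vector, say the $l$-th, and let $e=\pm y_l$ with the sign of that coordinate. Then $e$ is positive at $\alpha$ and at $\beta$. Each $y_i/e$ takes finite values at the two points, with the same standard part. So $\alpha$ and $\beta$ lift to points of $X_1(R)$ close to one and the same real point $p'$. We denote the lifts by the same letters. The ring $\cO_{p'}$ is the localization of $\cO_p[y_1/e,\ldots,y_k/e]$ at $p'$, and $e$ is a local equation of the exceptional divisor.

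We first construct a configuration at $p'$ with divisor $E_1$. Let $M'=M_{(e(\alpha),e(\beta))}$ be the harmonic algebra of Lemma \ref{algebra}(b). It contains the pairs of values of all elements of $\cO_p$ and of all $y_i/e$. By Lemma \ref{algebra}(a), it contains those of all elements of $\cO_{p'}$.

Each $t_i$ equals $t_i'$ or $et_i'$, where $t_i'\in\cO_{p'}$ is either a unit or a local equation of the strict transform of $\{t_i=0\}$. Every $t_i'$ is positive at $\alpha$ and $\beta$. So the units among the $t_i'$ are positive near $p'$, and the others together with $e$ satisfy (c). The resulting germ $\Omega'$ is mapped by $\sigma$ into $\Omega$.

Next we transform the formulas. For each $A$ among the $A_j,B_j,F_i$, put
$$A'(x,U)=\frac{A(\sigma(x),e(x)U)}{e(x)}.$$
Write $A=P/Q$ with $P,Q\in\cO_p[U]$ and $Q(p,0)\neq0$. Since $P(x,0)\in I$, the polynomial $P(\sigma(x),e(x)U)$ is divisible by $e$ in $\cO_{p'}[U]$. Since $e(p')=0$, the denominator takes the value $Q(p,0)$ at every point $(p',U)$. Thus $A'$ is regular at all such points.

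The formulas for $u$, with $A'_j,B'_j$ in place of $A_j,B_j$, therefore define a chain $u'$ at $p'$ of the same weight. Both $H$ and the absolute value are positively homogeneous of degree one. Hence induction on $j$ gives $u_j\circ\sigma=eu_j'$ wherever $e>0$. Consequently the function
$$f'=(f\circ\sigma)/e,$$
which is continuous on $\Omega'$, takes at each point one of the values $F_i'(x,u'(x))$.

The new data have the same $c$. If one of the situations of Step 1 occurs, the proposition holds for them. If not, they are normalized, because $F_1'(x,0)=0$. Moreover $A'(x,0)=A(\sigma(x),0)/e(x)$, so their ideal is the stalk of $\cI_1$ at $p'$. As $(X_1,E_1,\cI_1)$ has a resolution of length $\ell-1$, the proposition holds for them again.

So there is $(g_1',g_2')\in M'$ with $g_1'\geq f'(\alpha)$ and $g_2'\leq f'(\beta)$. The pair $(e(\alpha)g_1',e(\beta)g_2')$ belongs to $M$ and has the required properties. This proves the Claim and the proposition.\qed\vspace*{2mm}

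\noindent\textbf{Proof of Theorem \ref{thmH}.} By Lemma \ref{compact}(b), we may assume that $V$ is compact. We apply Lemma \ref{twopoint} with $\mathcal{L}=\cH(V)$. Let $\alpha,\beta\in V(R)$ be generic points, close to $p$ and $q$ respectively. If $p\neq q$, any affine function $g$ with $g(p)>f(p)$ and $g(q)<f(q)$ will do.

Let $p=q$. Take for $X$ a smooth irreducible Zariski neighborhood of $p$ in $\mathrm{Spec}\,\R[V]$, and put $E=\emptyset$. The set
$$M=\{(g(\alpha),g(\beta)):g\in\cH(V)\}$$
is a harmonic algebra, and it satisfies (d) by Lemma \ref{algebra}(a). So we have a configuration.

Choose formulas for the pieces of $f$. List all their subexpressions of the form $H(\cdot,\cdot)$, inner ones first. This is a chain $u$, and each piece is a polynomial in $x$ and $u$. Proposition \ref{local} provides the function required in Lemma \ref{twopoint}.\qed

\section{Auxiliary results II}

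Every computation with $K$ in this section rests on one rule: if $a^2\leq|b|^3$, then
\begin{equation}\label{rule}
K(a,b)=|a/b|\ \mbox{ for }b\neq0,\qquad K(a,b)=0\ \mbox{ for }b=0.
\end{equation}

\begin{lemma}\label{HinK}
The ring $\cK(S)$ is closed under $H$. In particular, it is closed under absolute values and contains $\cH(S)$.
\end{lemma}
\noindent\textit{Proof.} By \eqref{rule}, we have $|a|=(1+a^2)K(a,1+a^2)$, and $1/w=K(1,w)$ for $w\geq1$. Put $s=|a|+|b|$ and $w=1+s$. Then $(ab/w^2)^2\leq(s/w)^3$, so
$$H(a,b)=w\,K(ab/w^2,\,s/w).$$
This proves the lemma.\qed

\begin{lemma}\label{division}
Let $S$ be a compact semialgebraic set and $q:S\to\R$ a continuous semialgebraic function. Assume that $b$ and $bq$ belong to $\cK(S)$ and that $q$ vanishes on $\cZ(b)$. Then $q\in\cK(S)$.
\end{lemma}
\noindent\textit{Proof.} Replacing $b$ by $b^2$, we may assume that $b\geq0$. Then $b|q|=|bq|\in\cK(S)$, so the positive and negative parts of $q$ can be treated separately. Let $q\geq0$. By the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}, after multiplying $b$ and $q$ by positive constants we have $q^N\leq b\leq1$ for some $N\geq1$.

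Three applications of \eqref{rule} now give
$$bq^{k+1}=K(bq\cdot bq^k,\,b)\quad\mbox{for }k\geq1,$$
$$q^k=K(bq^k,\,b)\quad\mbox{for }k\geq N,$$
$$q^k=K(q^{3k},\,q^{2k})\quad\mbox{for }k\geq1.$$
The first identity shows that all $bq^k$ belong to $\cK(S)$. The second shows that $q^k\in\cK(S)$ for $k\geq N$. The third, by descending induction, shows that $q^k\in\cK(S)$ for all $k\geq1$.\qed

\begin{lemma}\label{generic}
Let $f$ be a piecewise-regular function on a nonempty semialgebraic set $S$. There is a polynomial $w$, not identically zero on $S$, such that $wf\in\cK(S)$.
\end{lemma}
\noindent\textit{Proof.} Let $f=P_j/Q_j$ on $S_j$, where the sets $S_j$ cover $S$. Choose polynomials $p_1,\ldots,p_m$, including all the $Q_j$, such that each $S_j$ is a union of sets defined by sign conditions on them. Pick a point of $S$ at which as many $p_i$ as possible are nonzero, say $p_1,\ldots,p_k$. Put $v=p_1\cdots p_k$. By maximality, $p_{k+1},\ldots,p_m$ vanish on $S\setminus\cZ(v)$.

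Let $\varepsilon\in\{-1,1\}^k$ be such that $\{x\in S:\varepsilon_ip_i(x)>0\mbox{ for }i\leq k\}$ is nonempty. This set lies in one $S_j$. So on it $f=P_\varepsilon/Q_\varepsilon$, where $Q_\varepsilon$ is one of $p_1,\ldots,p_k$. Summing over these $\varepsilon$, we get on all of $S$
$$v^2f=\sum_\varepsilon\frac{v}{Q_\varepsilon}\,P_\varepsilon\prod_{i=1}^k\frac{p_i+\varepsilon_i|p_i|}{2}.$$
Each $v/Q_\varepsilon$ is a polynomial, so $w=v^2$ has the required property.\qed

\section{Proof of Theorem \ref{thmK}}

The function $K$ is piecewise-regular, and so are compositions of piecewise-regular maps. Hence every element of $\cK(S)$ is piecewise-regular.

For the converse, assume first that $S$ is compact. We use noetherian induction on the Zariski closure of $S$, the empty set being trivial. Let $f$ be piecewise-regular, and take $w$ from Lemma \ref{generic}. The compact set $S\cap\cZ(w)$ has a smaller Zariski closure than $S$. So on this set $f$ is given by a formula in polynomials and $K$. The same formula defines some $g\in\cK(S)$. Now $f-g$ vanishes on $S\cap\cZ(w)$, and $w(f-g)\in\cK(S)$. By Lemma \ref{division}, $f-g\in\cK(S)$, and therefore $f\in\cK(S)$.

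Now let $S$ be closed. By \cite[Proposition 2.6.2]{BCR}, there is $N$ such that $h=f/(1+\|x\|^2)^N$ tends to zero at infinity. Let $\varphi:\R^n\to\R^{n+1}$ be the inverse of the stereographic projection from a point $z$ of the unit sphere. The function $h\circ\varphi^{-1}$, extended by zero at $z$, is piecewise-regular on the compact set $\varphi(S)\cup\{z\}$. It is therefore given by a formula in polynomials and $K$. The components of $\varphi$ belong to $\cK(S)$ by Lemmas \ref{compact}(a) and \ref{HinK}. Hence $h\in\cK(S)$, and so $f\in\cK(S)$.\qed

\section{Proof of Proposition \ref{regulous}}

Let $\cO$ be the localization of $\R[x_1,\ldots,x_n]$ at the prime ideal generated by $1+x_1^2+\cdots+x_n^2$. It is a valuation ring; let $\kappa$ be its residue field. We use two theorems of Pfister \cite[Chapter XI]{Lam}. First, since $n\geq2^m$, the element $-1$ is not a sum of fewer than $2^m$ squares in $\kappa$. Second, in a nonreal field of transcendence degree $d$ over $\R$, it is a sum of $2^d$ squares. Hence every field between $\R$ and $\kappa$ of transcendence degree less than $m$ is real.

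Let $g_1,\ldots,g_m\in\cO$ be continuous rational functions on $\R^n$, and let $\phi$ be a continuous rational function on $\R^m$. It suffices to show that $\phi(g_1,\ldots,g_m)$ is a rational function belonging to $\cO$.

Let $W\subset\R^m$ be the Zariski closure of the image under $g=(g_1,\ldots,g_m)$ of the set where $g$ is regular. Its function field is $L=\R(g_1,\ldots,g_m)$. By \cite{KN}, $\phi$ agrees with some $\psi\in L$ on a nonempty Zariski open subset of $W$. So $\phi\circ g$ is the rational function $\psi$. There is a polynomial $P$ with $|\phi|\leq P$ on $\R^m$. By the Artin--Lang theorem, $|\psi|\leq P(g)$ in every ordering of $L$.

Suppose that $\psi\notin\cO$. Then $\cO\cap L$ is a proper valuation ring of $L$. Its residue field lies in $\kappa$ and has transcendence degree less than $m$, so it is real. By the Baer--Krull theorem \cite[Section 10.1]{BCR}, the ring $\cO\cap L$ is convex in some ordering of $L$. It contains $P(g)$, hence also $\psi$. This is a contradiction.\qed

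\end{document}
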